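\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The jointsize of graphs above the Tur\'an threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Nikiforov showed that for $n>r^{8}$, more than $t_r(n)$ edges in a graph of order $n$ force $n^{r-1}/r^{r+5}$ cliques of order $r+1$ with a common edge. We replace this bound by $\frac1{13}\lfloor n/r\rfloor^{r-1}$, for all $r\ge2$ and all $n$. This is best possible up to an absolute constant: $1/13$ cannot be raised above $1/3$ for any $r$, nor to $0.221$ for large $r$. We also deduce a stability theorem.
\end{abstract}

\section{Introduction}

We write $G(n)$ for a graph of order $n$, $\Gamma(v)$ for the neighborhood of a vertex $v$, and $k_s(G)$ for the number of $s$-cliques of $G$. The $r$-partite Tur\'an graph of order $n$ is $T_r(n)$, and $t_r(n)$ is its size. The \emph{jointsize} $js_{r+1}(G)$ is the largest number of $(r+1)$-cliques of $G$ containing one edge; in \cite{BN08} it is denoted by $js^{(2,r+1,2)}(G)$.

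Erd\H{o}s \cite{Er69} showed that $e(G)>t_r(n)$ implies $js_{r+1}(G)\ge n^{r-1}/(10r)^{6r}$ for large $n$, and noted that he could not find the best constant for $r\geq3$. For $r=2$ the sharp bound is $n/6$, by a theorem of Edwards and of Khad\v{z}iivanov and Nikiforov \cite{KN79}; see also \cite{BN05}. For general $r$, Bollob\'as and Nikiforov \cite{BN08} proved that if $n>r^8$, $e(G)\ge t_r(n)$ and $G\ne T_r(n)$, then
\begin{equation}\label{old}
js_{r+1}(G)>\frac{n^{r-1}}{r^{r+5}}=\frac1{r^6}\left(\frac nr\right)^{r-1}.
\end{equation}
Adding an edge to $T_r(n)$ shows that at most the factor $r^6$ can be gained. The problem of tightening (\ref{old}) is recorded in \cite{CFS20,LLZ25}.

Two later results bear on it. Conlon, Fox and Sudakov \cite{CFS20} obtained the asymptotically sharp bound $(1-1/r)^{r-1}(n/r)^{r-1}$ under the additional assumption $k_{r+1}(G)=o(n^{r+1})$. Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh \cite{BBCLMS} bounded $k_{r+1}(G)$ from below in terms of the distance of $G$ from being $r$-partite. Li, Feng and Peng \cite{LFP24} deduced the $n/6$ theorem from that bound. For general $r$, the same deduction gives (\ref{old}) with $r!/(2(r+1)^{r-1})$ in place of $r^{-6}$, which is better for small $r$ but decays exponentially.

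In this note we replace $r^{-6}$ by an absolute constant and drop the restriction on $n$. We shall show that if $r\ge2$ and $G=G(n)\neq T_r(n)$ has at least $t_r(n)$ edges, then
\begin{equation}\label{new}
js_{r+1}(G)>\frac1{13}\left\lfloor\frac nr\right\rfloor^{r-1}.
\end{equation}

Let $\gamma_r$ be the supremum of the numbers $c$ such that, for all large $n$, every $G=G(n)$ with $e(G)>t_r(n)$ has $js_{r+1}(G)\ge c\,(n/r)^{r-1}$. Thus $\gamma_2=1/3$. Together with two constructions, our bounds give
\[
\frac1{13}<\gamma_r\le\prod_{j=2}^r\frac{r^2-j}{r^2+r}\le\frac13,
\qquad \frac14\le\gamma_3\le\frac7{24},
\qquad \limsup_{r\to\infty}\gamma_r<0.221 .
\]
So $\gamma_r$ is determined within a factor of $13/3$ for every $r$, and within a factor of $3$ for large $r$. We do not determine its exact value for any $r\ge3$.

The proof passes from a graph to the neighborhoods of its vertices, as in \cite{BBCLMS} and in F\"uredi's stability argument \cite{Fu15}. Each such step loses a factor of about $r/(r+1)$, and the main point is to recover this loss. To this end we replace the distance from being $r$-partite by a fractional covering number. We show that, on passing to a neighborhood, the edge surplus over the Tur\'an density grows on average by an amount proportional to this number. Once the surplus is large enough, an inequality of Bollob\'as \cite{Bo76} applies.

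\section{Preliminary results}

We work with \emph{weighted graphs}, in which every vertex $v$ has a weight $w_v\ge0$. The weight of an edge or a clique is the product of the weights of its vertices. The symbols $n$, $e(G)$, $k_s(G)$ and $d(v)$ denote the total weights of the vertices, the edges, the $s$-cliques and the set $\Gamma(v)$. An ordinary graph has all weights equal to $1$. For a function $f$ on the vertices we abbreviate
\[
\int f=\sum_v w_vf_v .
\]

For $r\ge1$, a \emph{cover} is a function $\psi:E(G)\to[0,\infty)$ whose sum over the edges of each $(r+1)$-clique is at least $1$. Set
\[
\tau_r(G)=\min_{\psi}\sum_{vy\in E(G)}w_vw_y\,\psi(vy),\qquad
\eps_r(G)=e(G)-\frac{r-1}{2r}n^2,
\]
where the minimum is over all covers. We may restrict $\psi$ to values in $[0,1]$, so $\tau_r$ is continuous in the weights. Deleting vertices of weight zero does not change it. Clearly $\tau_1=\eps_1=e(G)$, and a constant cover gives
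\begin{equation}\label{taumax}
\tau_r(G)\le e(G)\binom{r+1}2^{-1}.
\end{equation}
If $G$ is an ordinary graph, summing an optimal cover over all $(r+1)$-cliques yields
\begin{equation}\label{link}
k_{r+1}(G)\le js_{r+1}(G)\,\tau_r(G).
\end{equation}

\subsection{A bound of Bollob\'as}

Put
\[
a_r=2\left(\frac r{r+1}\right)^r>\frac2{\mathrm e}.
\]
The function $f(t)=t\log(1+1/t)$ satisfies
\[
f'(t)=-\log\left(1-\frac1{t+1}\right)-\frac1{t+1}\ge\frac1{2(t+1)^2}.
\]
Hence $\log(a_{r-1}/a_r)=f(r)-f(r-1)\ge1/(2r(r+1))$, and so
\begin{equation}\label{ratio}
\frac{a_{r-1}}{a_r}\ge1+\frac1{3(r^2-1)}\qquad\text{for }r\ge3.
\end{equation}

The next lemma is a special case of a theorem of Bollob\'as \cite{Bo76}. We include the standard symmetrization proof, since we need the weighted form.

\begin{lemma}\label{leB}
For $r\ge2$, every weighted graph satisfies
\[
k_{r+1}(G)\ge a_r\left(\frac nr\right)^{r-1}\eps_r(G).
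\]
\end{lemma}

\begin{proof}
By homogeneity let $n=1$, and set $\mu=a_r/r^{r-1}=2r/(r+1)^r$. Among the weightings of total $1$ that minimize $k_{r+1}-\mu\eps_r$, take one with the smallest support. This function is linear when weight is moved between two nonadjacent vertices, so the support is a clique, of order $q$ say.

For two vertices $v,y$ of the support, with $w_v+w_y$ and the other weights fixed, the function has the form $\alpha+\beta w_vw_y$. Minimality of the support forces $\beta<0$, and then $w_v=w_y$. Therefore
\[
\eps_r=\frac1{2r}\left(1-\frac rq\right),\qquad
k_{r+1}=\frac1{(r+1)!}\prod_{j=1}^r\left(1-\frac jq\right).
\]
If $q\le r$, then $\eps_r\le0$. If $q\ge r+1$, the ratio $k_{r+1}/\eps_r$ increases with $q$ and equals $\mu$ at $q=r+1$.
\end{proof}

\subsection{Passing to a neighborhood}

Let $r\ge2$ and $\rho=r/(r-1)$. For a vertex $v$, let $G_v$ be the weighted graph induced by $\Gamma(v)$, and let $N_v=V(G)\setminus\Gamma(v)$. Note that $v\in N_v$, and that $y\in N_v$ if and only if $v\in N_y$. Write $g_v$ for the total weight of the edges inside $N_v$, and set
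\[
x_v=d(v)-\frac{r-1}rn,\qquad s_v=\sum_{y\in N_v}w_y\bigl(d(v)-d(y)\bigr).
\]
If $f_v$ is a nondecreasing function of $d(v)$, then
\begin{equation}\label{sym}
\int fs=\sum_{\substack{v,\ y\in N_v\\ d(v)>d(y)}}w_vw_y\,(f_v-f_y)\bigl(d(v)-d(y)\bigr)\ge0.
\end{equation}

\begin{lemma}\label{leN}
For every vertex $v$,
\[
\tau_{r-1}(G_v)\ge\tau_r(G)-g_v
\qquad\text{and}\qquad
\eps_{r-1}(G_v)=\eps_r(G)+g_v+\frac\rho2x_v^2+s_v .
\]
\end{lemma}

\begin{proof}
An $(r+1)$-clique either has an edge inside $N_v$ or contains an $r$-clique of $G_v$. So an optimal cover of the $r$-cliques of $G_v$, extended by $1$ inside $N_v$ and by $0$ elsewhere, is a cover for $G$. This proves the inequality.

For the identity, note that
\[
e(G_v)=e(G)-\sum_{y\in N_v}w_yd(y)+g_v=e(G)-d(v)\bigl(n-d(v)\bigr)+s_v+g_v
\]
and
\[
\frac{r-1}{2r}n^2-d(v)\bigl(n-d(v)\bigr)-\frac{r-2}{2(r-1)}d(v)^2=\frac\rho2x_v^2 .
\]
\end{proof}

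Lemma \ref{leN} alone gives good bounds when $r$ is small. The argument is essentially that of \cite{BBCLMS}, with $\tau_r$ in place of the distance from being $r$-partite.

\begin{lemma}\label{leS}
Every weighted graph satisfies $k_3\ge\frac n6(\eps_2+\tau_2)$. Moreover,
\[
k_4\ge\frac14\left(\frac n3\right)^2\tau_3\quad\text{if }\eps_3\ge0,
\qquad
k_5\ge\frac6{35}\left(\frac n4\right)^3\tau_4\quad\text{if }\eps_4\ge0 .
\]
\end{lemma}

\begin{proof}
Write $Q_r=\eps_r+\tau_r$. By Lemma \ref{leN}, $Q_{r-1}(G_v)\ge Q_r(G)+s_v$. Suppose that $k_r\ge cn^{r-2}Q_{r-1}$ for all weighted graphs, where $c>0$. Then (\ref{sym}) gives
\begin{equation}\label{crude}
k_{r+1}(G)=\frac1{r+1}\sum_vw_vk_r(G_v)\ge\frac c{r+1}\,Q_r(G)\int d^{\,r-2}.
\end{equation}
Starting from $k_2=Q_1/2$, we obtain $k_3\ge nQ_2/6$, and then $k_4\ge e(G)Q_3/12$. The first two assertions follow.

If $Q_3>0$, then (\ref{taumax}) implies $e(G)>2n^2/7$. Hence $k_4\ge n^2Q_3/42$ for every weighted graph. If $\eps_4\ge0$, then $\int d^{\,2}\ge n(3n/4)^2$, and (\ref{crude}) yields the last assertion.
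\end{proof}

We also need to know how fast $\tau_r$ can fall when a weight is lowered.

\begin{lemma}\label{leD}
Lowering $w_v$ by $t$, where $0<t<w_v$, decreases $\tau_r$ by at most $t\,d(v)/r$.
\end{lemma}

\begin{proof}
Let $\psi$ be an optimal cover for the new weights, and let $\theta=t/w_v$. On the edges at $v$ replace $\psi$ by $(1-\theta)\psi+\theta/r$. An $(r+1)$-clique through $v$ has $r$ edges at $v$, so the result is again a cover. Its cost for the old weights exceeds the cost of $\psi$ for the new weights by exactly $t\,d(v)/r$.
\end{proof}

\subsection{A covering inequality}

The following lemma is the key step. It bounds $\tau_r(G)$ by a weighted sum of the gains $\eps_{r-1}(G_v)-\eps_r(G)$. The idea of weighting an edge by the common non-neighbors of its ends comes from the proof of the $n/6$ theorem in \cite{KN79,BN05}.

\begin{lemma}\label{leC}
Let $r\ge3$, and let $G$ be a weighted graph with $n=r$ and $d(v)\ge r-2$ for all $v$. Set $\tau=\tau_r(G)$, $\omega_v=(d(v)/(r-1))^{r-2}$ and
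\[
A=\int\omega g,\qquad B=\frac\rho2\int\omega x^2,\qquad S=\int\omega s .
\]
Then $A,B,S\ge0$, and
\begin{equation}\label{key}
(r+1)\tau\le\left(1+\frac1{3(r^2-1)}\right)\tau\int\omega+3(A+B+S).
\end{equation}
\end{lemma}

\begin{proof}
That $S\ge0$ follows from (\ref{sym}). Put
\[
z_v=\frac{d(v)}{r-1}=1+\frac{x_v}{r-1},\qquad u_v=z_v^{r-1}=z_v\omega_v .
\]
We have $-1\le x_v\le1$ and $z_v\le\rho$. The set $N_v$ has weight $1-x_v$.

\medskip\noindent\emph{(a) A cover.} Define
\[
U_v=\sum_{y\in N_v}w_yu_y,\qquad c_v=\max\{0,1-U_v\},\qquad
\sigma(vv')=\sum_{y\in N_v\cap N_{v'}}w_yu_y .
\]
Let $K$ be an $(r+1)$-clique, and let $\kappa_y=|K\cap N_y|$. Since $\kappa_y\le1+\binom{\kappa_y}2$,
\[
\sum_{v\in K}U_v=\int u\kappa\le\int u+\sum_{vv'\in E(K)}\sigma(vv').
\]
Also $U_v+c_v\ge1$. Hence the function $\sigma(vv')+(c_v+c_{v'})/r$ has sum at least $r+1-\int u$ over the edges of $K$. If this number is positive, dividing by it gives a cover. In either case,
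\begin{equation}\label{c1}
\tau\left(r+1-\int u\right)\le\int ug+\frac1\rho\int zc,
\end{equation}
where we used $d(v)/r=z_v/\rho$.

\medskip\noindent\emph{(b) The cost of the terms $c_v$.} Set
\[
h_v=1-(1-x_v)u_v=1-rz_v^{r-1}+(r-1)z_v^r .
\]
As a function of $z$, the last expression vanishes at $1$ and has derivative $r(r-1)z^{r-2}(z-1)$. Thus
\begin{equation}\label{hb}
0\le h_v\le\frac\rho2x_v^2\max\{1,\omega_v\}.
\end{equation}
Since $1-U_v=h_v+\sum_{y\in N_v}w_y(u_v-u_y)$, we get
\[
c_v\le h_v+\sum_{\substack{y\in N_v\\ d(y)<d(v)}}w_y(u_v-u_y).
\]

Consider a term of this sum, and let $\delta=d(v)-d(y)>0$. The derivative of $u$ with respect to $d$ is $\omega$, and its derivative with respect to $\omega$ is $\frac{r-1}{r-2}z\le2\rho$. Therefore $u_v-u_y\le\omega_v\delta$ and $u_v-u_y\le2\rho(\omega_v-\omega_y)$. It follows that
\[
\frac{z_v}\rho(u_v-u_y)\le\frac{u_v\delta}\rho\le\frac{u_y\delta}\rho+2(\omega_v-\omega_y)\delta .
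\]
Now $\delta$ is at most the weight of $\Gamma(v)\cap N_y$. For fixed $y$, the sum of these weights over $v\in N_y$, each multiplied by $w_v$, is $2g_y$. Summing over all pairs, and using (\ref{sym}) and $z\le\rho$, we find that
\[
\frac1\rho\int zc\le\int h+\frac2\rho\int ug+2S .
\]
We substitute this into (\ref{c1}). As $1+2/\rho=3-2/r$ and $u=\omega+\omega x/(r-1)$, we obtain
\begin{equation}\label{c2}
(r+1)\tau\le\tau\int\omega+2S+\int\left[\left(3-\frac2r\right)z\omega g+h+\frac{\tau\omega x}{r-1}\right].
\end{equation}

\medskip\noindent\emph{(c) A pointwise estimate.} We claim that at every vertex
\begin{equation}\label{c3}
\left(3-\frac2r\right)z\omega g+h+\frac{\tau\omega x}{r-1}\le3\omega g+\frac{3\rho}2\omega x^2+\frac{\tau^2\omega}{3r(r-1)} .
\end{equation}
If $x\le0$, then $z\le1$ and $1\ge\omega\ge(1-\frac1{r-1})^{r-2}>1/3$, so (\ref{c3}) follows from (\ref{hb}).

Let $x>0$. Then $h\le\frac\rho2\omega x^2$, and by the AM--GM inequality
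\[
\frac{\tau x}{r-1}\le\frac{3\rho}4x^2+\frac{\tau^2}{3r(r-1)} .
\]
So it suffices to check that $bg\le x^2/4$, where
\[
b=\left(3-\frac2r\right)z-3=\frac{(3r-2)x-2(r-1)}{r(r-1)} .
\]
If $x\le1/2$, then $b\le0$. If $1/2<x\le1$, then $b\le1/(r-1)\le1/2$ and $g\le(1-x)^2/2\le x^2/2$. This proves (\ref{c3}).

Finally, (\ref{taumax}) and $e(G)\le r^2/2$ give $\tau\le r/(r+1)$. So the last term of (\ref{c3}) is at most $\tau\omega/(3(r^2-1))$, and (\ref{key}) follows from (\ref{c2}) and (\ref{c3}).
\end{proof}

\section{Existence of large joints}

We first prove a lower bound on the number of cliques. The case $\lambda=1$ is Lemma \ref{leB}.

\begin{theorem}\label{ThK}
For every $r\ge2$, every weighted graph $G$ and every $\lambda\in[0,1]$,
\begin{equation}\label{count}
k_{r+1}(G)\ge a_r\left(\frac nr\right)^{r-1}\lambda^3\bigl(\eps_r(G)+(1-\lambda)\tau_r(G)\bigr).
\end{equation}
In particular, taking $\lambda=3/4$,
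\begin{equation}\label{count2}
k_{r+1}(G)\ge\frac{27a_r}{256}\left(\frac nr\right)^{r-1}\bigl(\tau_r(G)+4\eps_r(G)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $r$. Maximize the right side of (\ref{count}) over all $\lambda\in[0,1]$ and all weightings $w'$ with $0\le w'\le w$. Lowering weights does not increase $k_{r+1}$, so it suffices to prove (\ref{count}) at a maximum point, and we may assume that the maximum is positive.

Call the maximizing weights $w$ again, and delete the vertices of weight zero. Both sides of (\ref{count}) are homogeneous of degree $r+1$, so we may rescale to make $n=r$. Write
\[
\eps=\eps_r(G),\qquad\tau=\tau_r(G),\qquad P=\eps+(1-\lambda)\tau>0 .
\]
We have to show that $k_{r+1}(G)\ge a_r\lambda^3P$.

If $\lambda=1$, this is Lemma \ref{leB}. Otherwise $0<\lambda<1$, and the derivative of $\lambda^3P$ with respect to $\lambda$ vanishes. This means that
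\begin{equation}\label{stat}
P=\frac{\lambda\tau}3 .
\end{equation}
In particular $\tau>0$, while $\tau<1$ by (\ref{taumax}).

If $r=2$, then Lemma \ref{leS} and (\ref{stat}) give
\[
k_3(G)\ge\frac{\eps+\tau}3=\frac{4P}3\ge a_2\lambda^3P,
\]
since $a_2=8/9$. From now on let $r\ge3$.

Lower the weight of a vertex $v$ by a small $t>0$. Then $\eps$ becomes $\eps-tx_v+O(t^2)$, and by Lemma \ref{leD}, $\tau$ decreases by at most $t$. By maximality,
\[
\left(1-\frac tr\right)^{r-1}\bigl(P-tx_v-(1-\lambda)t+O(t^2)\bigr)\le P .
\]
Letting $t\to0$, we see that $-x_v\le1-\lambda+P\le1$. Thus $d(v)\ge r-2$ for all $v$, and Lemma \ref{leC} applies. We use its notation.

Apply the induction hypothesis to each $G_v$, with the same $\lambda$. By Lemma \ref{leN},
\begin{align*}
k_r(G_v)&\ge a_{r-1}\omega_v\lambda^3\bigl(\eps_{r-1}(G_v)+(1-\lambda)\tau_{r-1}(G_v)\bigr)\\
&\ge a_{r-1}\omega_v\lambda^3\left(P+\lambda g_v+\frac\rho2x_v^2+s_v\right).
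\end{align*}
Multiply by $w_v$ and sum over $v$. Since $B,S\ge0$, and in view of (\ref{stat}),
\begin{align*}
(r+1)k_{r+1}(G)&\ge a_{r-1}\lambda^3\left(P\int\omega+\lambda(A+B+S)\right)\\
&=a_{r-1}\lambda^3\frac P\tau\left(\tau\int\omega+3(A+B+S)\right).
\end{align*}
By (\ref{key}) and (\ref{ratio}), the last bracket is at least $(r+1)\tau a_r/a_{r-1}$. Hence $k_{r+1}(G)\ge a_r\lambda^3P$, completing the induction.
\end{proof}

We can now prove our main theorem, which contains (\ref{new}). Set
\[
C_3=\frac14,\qquad C_4=\frac6{35},\qquad
C_r=\frac{27}{128}\left(\frac r{r+1}\right)^r\quad\text{for }r\ne3,4 .
\]
Since $27/(128\mathrm e)>1/13$, we have $1/13<C_r\le1/4$ for all $r\geq2$.

\begin{theorem}\label{ThJ}
Let $r\ge2$, and let $G=G(n)$ satisfy $e(G)\ge t_r(n)$ and $G\ne T_r(n)$. Then
\[
js_{r+1}(G)\ge C_r\left\lfloor\frac nr\right\rfloor^{r-1}>\frac1{13}\left\lfloor\frac nr\right\rfloor^{r-1}.
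\]
\end{theorem}

\begin{proof}
The hypotheses force $n>r$. Let $q=\lfloor n/r\rfloor$. We use induction on $n-qr$.

If $n=qr$, then $\eps_r(G)\ge0$. By Tur\'an's theorem $G$ contains a $K_{r+1}$, so $\tau_r(G)>0$. Inequality (\ref{count2}), or Lemma \ref{leS} when $r=3,4$, gives $k_{r+1}(G)\ge C_rq^{r-1}\tau_r(G)$. The assertion follows from (\ref{link}).

Let $n>qr$, and let $v$ be a vertex of minimum degree. The function $m-\lfloor2m/n\rfloor$ is nondecreasing on the integers, and $\lfloor2t_r(n)/n\rfloor$ is the minimum degree of $T_r(n)$. Therefore
\[
e(G-v)\ge e(G)-\left\lfloor\frac{2e(G)}n\right\rfloor\ge t_r(n)-\left\lfloor\frac{2t_r(n)}n\right\rfloor=t_r(n-1).
\]
If $G-v\ne T_r(n-1)$, we are done by induction.

Suppose that $G-v=T_r(n-1)$, with classes $V_1,\dots,V_r$, each of size at least $q$. Then $d(v)\ge t_r(n)-t_r(n-1)=n-1-q$. Let $m_i$ be the number of non-neighbors of $v$ in $V_i$, and number the classes so that $m_1$ is the largest. We have $\sum m_i\le q$, so $m_i\le q/2$ for $i\ge2$.

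The vertex $v$ has a neighbor $y\in V_1$, for otherwise $G=T_r(n)$. Since $1-t\ge4^{-t}$ on $[0,1/2]$, the number of $(r+1)$-cliques containing $vy$ is at least
\[
\prod_{i=2}^r(q-m_i)\ge q^{r-1}4^{-(m_2+\dots+m_r)/q}\ge\frac{q^{r-1}}4 .
\]
\end{proof}

The next theorem shows how close Theorem \ref{ThJ} is to the truth. Write $K_p\times K_q$ for the graph whose vertices are the cells of a $p\times q$ array, two cells being adjacent if they share neither a row nor a column. For $r=2$, products of this kind are known extremal examples for books (see, e.g., \cite{LLN26}).

\begin{theorem}\label{ThU}
For every $r\ge2$,
\begin{equation}\label{upper}
\gamma_r\le\prod_{j=2}^r\frac{r^2-j}{r^2+r}\le\frac13 .
\end{equation}
The product tends to $\mathrm e^{-3/2}=0.2231\ldots$, whereas $\limsup_{r\to\infty}\gamma_r<0.221$.
\end{theorem}

\begin{proof}
For an edge of a weighted graph, call the total weight of the $(r-1)$-cliques in the common neighborhood of its ends the \emph{load} of the edge. Suppose that the weights are rational, $n=r$ and $\eps_r>0$. Replacing the vertices by independent sets of sizes proportional to their weights, we obtain arbitrarily large graphs with more edges than the Tur\'an graph of the same order. Hence $\gamma_r$ is at most the maximum load.

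Give every vertex of $K_{r+1}\times K_{r^2}$ the weight $1/(r^2+r)$. Then $n=r$ and all degrees equal $r-1$, so $\eps_r=0$. The load of every edge is the product in (\ref{upper}). Now choose a $2\times2$ subarray, add a small rational $t>0$ to the weights on one of its diagonals, and subtract $t$ on the other. For any weights on the array,
\[
2e(G)=n^2-\sum_iR_i^2-\sum_jL_j^2+\sum_vw_v^2,
\]
where $R_i$ and $L_j$ are the row and column sums. These sums have not changed, so now $\eps_r=2t^2>0$. Letting $t\to0$ proves the first inequality in (\ref{upper}).

The product equals $(\frac r{r+1})^{r-1}\prod_{j=2}^r(1-j/r^2)$, and so tends to $\mathrm e^{-3/2}$. It is $1/3$ for $r=2$ and $7/24$ for $r=3$. For $r\ge4$ it is at most $(4/5)^3\mathrm e^{-1/2}<1/3$.

For the last assertion let $r$ be large, and set $b=1.015$ and $\beta=1-1.09/(r-5)$. Take $K_6\times K_{31}$ with all weights $b/31$, and add $r-5$ vertices of weight $\beta$, each adjacent to all other vertices. Then $n=r$ and
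\[
2\eps_r=r-\frac{216b^2}{31}-(r-5)\beta^2=7.18-\frac{216b^2}{31}-\frac{1.09^2}{r-5}.
\]
This is positive for large $r$, because $216b^2/31<7.179$.

Every $(r+1)$-clique consists of all the added vertices and a $6$-clique of the array. So an edge inside the array has load
\[
J=29\cdot28\cdot27\cdot26\left(\frac b{31}\right)^4\beta^{r-5}.
\]
Edges with one and with two added ends have loads $\frac{30b}{31\beta}J$ and $\frac{30b^2}{31\beta^2}J$, respectively. Both are less than $J$ for large $r$, since $30b^2<31$. Finally,
\[
\lim_{r\to\infty}J=\frac{570024}{923521}\,b^4\mathrm e^{-1.09}=0.2202\ldots
\]
\end{proof}

Thus the regular graph $K_{r+1}\times K_{r^2}$, which is optimal for $r=2$, is not optimal for large $r$. We do not know whether it is optimal for $r=3$, that is, whether $\gamma_3=7/24$.

\section{A stability theorem for large joints}

Since Theorem \ref{ThK} also holds below the Tur\'an density, it yields a stability result with a linear error term and no restriction on $n$ or on the edge deficit. We use the following theorem of F\"uredi \cite{Fu15}: a $K_{r+1}$-free graph of order $n$ with at least $t_r(n)-m$ edges can be made $r$-partite by deleting at most $m$ edges.

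\begin{theorem}\label{ThS}
Let $r\ge2$ and $\alpha\ge0$, and let $G=G(n)$ satisfy
\[
e(G)\ge\left(\frac{r-1}{2r}-\alpha\right)n^2 .
\]
Then either
\[
js_{r+1}(G)>\frac1{26}\left(\frac nr\right)^{r-1},
\]
or $G$ can be made $r$-partite by deleting at most $13r^2\alpha n^2$ edges.
\end{theorem}

\begin{proof}
Suppose that the first alternative fails, and write $\tau=\tau_r(G)$ and $\eps=\eps_r(G)$. By (\ref{count2}) and (\ref{link}),
\[
\frac{\tau+4\eps}{13}\le k_{r+1}(G)\left(\frac rn\right)^{r-1}\le\frac\tau{26},
\]
the first inequality being trivial if its left side is negative. Hence $\tau\le-8\eps\le8\alpha n^2$.

Take an optimal cover $\psi$, and delete the edges on which $\psi\ge\binom{r+1}2^{-1}$. This removes at most $\binom{r+1}2\tau\le4r(r+1)\alpha n^2$ edges and destroys every $(r+1)$-clique. The remaining graph has at least $t_r(n)-(4r(r+1)+1)\alpha n^2$ edges. By F\"uredi's theorem, deleting at most $(4r(r+1)+1)\alpha n^2$ further edges makes it $r$-partite. Since $8r(r+1)+1\le13r^2$, the theorem follows.
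\end{proof}

\end{document}
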